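\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\Large \bf AN ELEMENTARY PROOF OF PATHWISE UNIQUENESS FOR
SINGULAR SDEs WITH STABLE NOISE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}
We give a short proof of Priola's theorem on SDEs with additive
non-degenerate symmetric $\alpha$-stable noise, $\alpha\in[1,2)$, and bounded
$\beta$-H\"older drift, $\beta>1-\alpha/2$. All its assertions are obtained:
pathwise uniqueness, Lipschitz dependence in $L^p$ on the starting point, the
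homeomorphism property and differentiability. We bound the Jacobian of the
mollified equation by means of two telescoping sums and the chain rule. No
Kolmogorov equation, stochastic calculus or sewing lemma is needed.

\section{Introduction}

This note is concerned with the SDE
\begin{equation}\label{SDE}
X_t=x+\int_0^t b(X_s)\,ds+L_t,\qquad x\in\R^d,\ t\ge0,
\end{equation}
in dimension $d\ge1$. The noise $L$ is a symmetric $\alpha$-stable process,
and the drift $b$ is bounded but only H\"older continuous.

For Brownian noise, pathwise uniqueness with a bounded measurable drift goes
back to Zvonkin \cite{Zv} and Veretennikov \cite{Ver}. Stable noise on the
line was treated by Tanaka, Tsuchiya and Watanabe \cite{TTW}. In arbitrary
dimension Priola \cite[Theorem 1.1]{Pr} obtained the theorem below. Its
non-degeneracy hypothesis is recalled in Section 2. It is met both by the
rotationally invariant process and by a vector of $d$ independent
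one-dimensional symmetric $\alpha$-stable processes.

\begin{theorem}\label{main}
Suppose that $L$ is symmetric $\alpha$-stable, $1\le\alpha<2$, and that
Hypothesis \ref{nondeg} holds. If $b\in C_b^\beta(\R^d;\R^d)$ with
$1-\alpha/2<\beta<1$, then for each $x\in\R^d$ equation \eqref{SDE} has a
pathwise unique strong solution $X^x$. Furthermore:

\smallskip\noindent
(i) given $t\ge0$ and $p\ge1$, there is $C(t,p)<\infty$, depending also on
$\beta$, $\|b\|_\beta$ and the law of $L$, for which
\[
E\Big[\sup_{0\le s\le t}|X^x_s-X^y_s|^p\Big]\le C(t,p)\,|x-y|^p,
\qquad x,y\in\R^d;
\]
(ii) almost surely, $x\mapsto X_t^x$ is a homeomorphism of $\R^d$ onto itself
for all $t\ge0$;

\smallskip\noindent
(iii) almost surely, $x\mapsto X_t^x$ is of class $C^1$ for all $t\ge0$.
\end{theorem}

Our purpose is to give a simpler proof. At no extra cost it shows that the
inverse map is $C^1$ and that uniqueness holds path by path in the sense of
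Davie \cite{Da}. These two additions are known (see \cite{CSZ} and
\cite{Pr18}); the contribution of this note is the argument.

The earlier proofs known to us follow one of two routes. The first, taken in
\cite{Pr} after \cite{FGP} and extended in \cite{Pr15}, \cite{CSZ} and
\cite{CZZ}, establishes Schauder-type estimates for a non-local Kolmogorov
equation and removes the drift by It\^o's formula. Assertions (ii) and (iii)
then rest on the theory of flows for SDEs with multiplicative jump noise. The
second is due to Butkovsky, Dareiotis and Gerencs\'er \cite[Theorem 2.1]{BDG}
(see also \cite[Section 5]{Bu}). It yields strong existence and uniqueness
through a shifted version \cite{Ge} of L\^e's stochastic sewing lemma
\cite{Le}. Differentiable flows are reached along this route in \cite{GG},
for fractional noise, by adding exponential moment bounds and Young
differential equations.

None of these tools appears below, and we use no martingale inequality. Apart
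from basic facts on ODEs and stable laws, we quote only Kolmogorov's
continuity criterion and Hadamard's inverse function theorem.

Here is the plan. For smooth $b$, the Jacobian $J_t$ of the flow solves
$\dot J_t=a_tJ_t$, where $a_t=Db(X_t)$. In Section 3 we compare $X_t$ with
single Euler steps of dyadic lengths and find
\begin{equation}\label{key}
\big|E[a_t\,|\,{\cal F}_s]\big|\le C(t-s)^{-\gamma},\qquad s<t,
\end{equation}
with $\gamma<1/2$ and $C$ independent of the derivatives of $b$. We then show
that \eqref{key} alone controls every moment of $J$, by differentiating
$|J_t-J_s|^p$ in $t$ (Proposition \ref{linear}). This is the main
simplification. The same proposition gives H\"older continuity of $J$ in $x$.
In Section 4 all parts of Theorem \ref{main} follow from one passage to the
limit.

Several ideas are borrowed. Organizing the theory around the linearized
equation, with time regularity $1/2$ as the threshold, is the point of view of
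\cite{CG}, \cite{Le} and \cite{GG}. Together with \cite{BDG} these are the
closest works, and our dyadic sums are simple relatives of their sewing
arguments. Freezing the coefficients on a short final interval is a device of
Fournier and Printems \cite{FP} and Debussche and Fournier \cite{DF}.
Expanding a $p$-th power to bound a sum through conditional expectations is
familiar for dependent sequences (see \cite{DD}, \cite{Rio}). Path-by-path
uniqueness is deduced from gradient bounds for mollified equations in
\cite[Section 6]{BFGM}, and from regularity of the flow in \cite{Sh}.

Throughout, $C$ may vary from line to line. Unless stated otherwise, it
depends only on the law of $L$, the time horizon, the exponents involved and
an upper bound for $\|b\|_\beta$. It never depends on the starting point or on
derivatives of $b$.

\section{Preliminaries and notation}

Vectors and matrices carry the Euclidean inner product
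$\langle\cdot,\cdot\rangle$ and norm $|\cdot|$, and $A^*$ is the transpose of
$A$. We write $\|f\|_0$ for the supremum norm, $[f]_\beta$ for the
$\beta$-H\"older seminorm and $\|f\|_\beta=\|f\|_0+[f]_\beta$ for the norm of
$C_b^\beta$. Functions in $C_b^\infty$ are bounded together with all their
derivatives. We put $f_\eps=f*\rho_\eps$, where
$\rho_\eps=\eps^{-d}\rho(\cdot/\eps)$ and $\rho$ is a fixed smooth probability
density supported in the unit ball.

We work on an arbitrary stochastic basis $(\Omega,{\cal F},({\cal F}_t),P)$
satisfying the usual conditions, and set $E_s=E[\,\cdot\,|\,{\cal F}_s]$. The
process $L$ is adapted and c\`adl\`ag, and $L_0=0$. The increment $L_t-L_s$ is
independent of ${\cal F}_s$ and has characteristic function $e^{-(t-s)\psi}$,
where
\[
\psi(u)=\int_{\R^d}(1-\cos\langle u,y\rangle)\,\nu(dy),\qquad
\nu(B)=\int_{\mathbb S}\mu(d\xi)\int_0^\infty 1_B(r\xi)\frac{dr}{r^{1+\alpha}},
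\]
and $\mu$ is a finite symmetric measure on the unit sphere $\mathbb S$.

\begin{hypothesis}\label{nondeg}
The support of $\mu$ spans $\R^d$.
\end{hypothesis}

Under this hypothesis
$\psi(u)=c_\alpha\int_{\mathbb S}|\langle u,\xi\rangle|^\alpha\mu(d\xi)$ is
continuous, homogeneous and positive for $u\ne0$. Hence
$\psi(u)\ge c|u|^\alpha$ with $c>0$. Recall that $L_t$ has the law of
$t^{1/\alpha}L_1$ and that $E|L_1|^\theta<\infty$ for $0<\theta<\alpha$
\cite[Theorem 25.3]{Sato}.

The assumptions of Theorem \ref{main} are in force from now on. We fix
$\theta$ with $1-\alpha/2<\theta<\beta$ and put
\[
\gamma=\frac{1-\theta}{\alpha}\in\Big(0,\frac12\Big),\qquad
\delta=\frac{\beta-\theta}{3}.
\]
The following smoothing bound is standard. We prove it by separating the small
jumps, as in \cite{Sz} and \cite[Lemma 3.1]{Pr}.

\begin{lemma}\label{smooth}
For $f\in C_b^\infty$ let $P_tf(x)=E f(x+L_t)$. Then
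\[
\|D^kP_tf\|_0\le C[f]_\theta\,t^{(\theta-k)/\alpha},\qquad t>0,\ k=1,2.
\]
\end{lemma}

\begin{proof}
Let $\psi_1(u)=\int_{|y|\le1}(1-\cos\langle u,y\rangle)\nu(dy)$. Since
$\int_{|y|\le1}|y|^2\nu(dy)<\infty$, this function is smooth and its
derivatives grow at most linearly. Since $\psi-\psi_1$ is bounded,
$e^{-\psi_1(u)}\le Ce^{-c|u|^\alpha}$. So $e^{-\psi_1}$ is a Schwartz
function. By the L\'evy--Khintchine formula $L_1$ is distributed as $U+W$,
where $U,W$ are independent and $U$ has characteristic function $e^{-\psi_1}$,
hence a Schwartz density $q$. Put $r=t^{1/\alpha}$. Integration by parts and
$\int D^kq=0$ give
\[
D^kP_tf(x)=(-r)^{-k}E\int_{\R^d}\big[f(x+rW+rz)-f(x+rW)\big]D^kq(z)\,dz .
\]
This is at most $r^{\theta-k}[f]_\theta\int|z|^\theta|D^kq(z)|\,dz$ in norm.
\end{proof}

If $b\in C_b^\infty$, then \eqref{SDE} is the ODE $\dot v_t=b(v_t+L_t)$ for
$v=X-L$, and we may solve it for each $\omega$. The solution $X^x$ is unique
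and adapted, and $x\mapsto X_t^x$ is a diffeomorphism of $\R^d$. Its Jacobian
matrix $J_t^x$ is continuous in $(t,x)$ and satisfies
\begin{equation}\label{var}
J^x_t=\mathrm{Id}+\int_0^t a^x_rJ^x_r\,dr,\qquad a^x_r=Db(X_r^x).
\end{equation}
The matrix $((J_t^x)^{-1})^*$ solves the same equation with $-(a^x)^*$ in
place of $a^x$. In particular $|J^x_t|$ and $|(J^x_t)^{-1}|$ are at most
$\sqrt d\,e^{t\|Db\|_0}$.

The two quoted theorems are used in the following form.

\smallskip\noindent
{\it Kolmogorov's criterion} (see \cite[Theorem I.2.1]{RY} and its proof). Let
$G$ be a continuous random field on a compact box $Q\subset\R^{d+1}$, and let
$p>2(d+1)/\delta$. Suppose that $\|G(z)\|_{L^p}\le M$ and
$\|G(z)-G(z')\|_{L^p}\le M|z-z'|^\delta$ on $Q$. Then
$E\|G\|^p_{C^{\delta/2}(Q)}\le CM^p$, where $C$ depends only on $d,p,\delta$
and the side lengths of $Q$.

\smallskip\noindent
{\it Hadamard's theorem} (see \cite{Go}). Let $F:\R^d\to\R^d$ be $C^1$, with
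$DF$ everywhere invertible and $|F(x)|\to\infty$ as $|x|\to\infty$. Then $F$
is a $C^1$-diffeomorphism onto $\R^d$.

\section{Some estimates for smooth drifts}

Fix $T>0$. For matrix-valued processes $a$ and $V$, a closed interval
$I\subset[0,T]$ and $p\in[1,\infty]$, define
\[
N_p(a;I)=\sup_{s<t}\,(t-s)^{\gamma}\|E_sa_t\|_{L^p},\qquad
H_p(V;I)=\sup_{s<t}\frac{\|V_t-V_s\|_{L^p}}{(t-s)^{1/2}},
\]
where $s,t$ range over $I$. We omit $I$ when $I=[0,T]$. The law of the noise
enters the proof only through the next lemma.

\begin{lemma}\label{cond}
Let $X$ solve \eqref{SDE} with $b\in C_b^\infty$. For every $f\in C_b^\infty$,
\[
N_\infty\big(Df(X)\big)\le C[f]_\theta .
\]
\end{lemma}

\begin{proof}
Fix $0\le s<t\le T$. For $0<h\le t-s$ consider the Euler step
\[
Y_h=X_{t-h}+h\,b(X_{t-h})+L_t-L_{t-h}.
\]
Then $X_t-Y_h=\int_{t-h}^t(b(X_r)-b(X_{t-h}))\,dr$, so $Y_h\to X_t$ as
$h\to0$. In this integral $|X_r-X_{t-h}|\le h\|b\|_0+|L_r-L_{t-h}|$. Since
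$\theta<1\le\alpha$, we get
\begin{equation}\label{euler}
E_s|X_t-Y_h|\le h[b]_\theta\big(h^\theta\|b\|_0^\theta
+h^{\theta/\alpha}E|L_1|^\theta\big)\le Ch^{1+\theta/\alpha}.
\end{equation}
Let $2h\le t-s$. Both $Y_h$ and $Y_{2h}$ are obtained by adding $L_t-L_{t-h}$
to an ${\cal F}_{t-h}$-measurable vector, say $\eta$ and $\eta'$. Thus
\[
E_{t-h}\big[Df(Y_h)-Df(Y_{2h})\big]=DP_hf(\eta)-DP_hf(\eta'),
\qquad \eta-\eta'=Y_h-Y_{2h}.
\]
By Lemma \ref{smooth} and \eqref{euler},
\[
\big|E_s[Df(Y_h)-Df(Y_{2h})]\big|
\le C[f]_\theta\,h^{(\theta-2)/\alpha}\,h^{1+\theta/\alpha}
=C[f]_\theta\,h^{1-2\gamma}.
\]
We also have
$|E_sDf(Y_{t-s})|\le\|DP_{t-s}f\|_0\le C[f]_\theta(t-s)^{-\gamma}$. As
$\gamma<1/2$, we may sum over $h=2^{-k}(t-s)$, $k\ge1$, and obtain
\[
|E_sDf(X_t)|\le C[f]_\theta\big((t-s)^{-\gamma}+(t-s)^{1-2\gamma}\big)
\le C[f]_\theta(t-s)^{-\gamma}.\qedhere
\]
\end{proof}

In the next three statements all processes are adapted, c\`adl\`ag and bounded
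in $(t,\omega)$, with values in the $d\times d$ matrices. The constants do not
depend on their bounds.

\begin{lemma}\label{product}
Let $p,q,m\in[1,\infty]$ with $1/m=1/p+1/q$, and let $V$ be continuous. For
$s<t$ in $I$,
\begin{equation}\label{prod1}
\big\|E_s[a_t(V_t-V_s)]\big\|_{L^m}
\le C\,N_p(a;I)\,H_q(V;I)\,(t-s)^{1/2-\gamma},
\end{equation}
and the same holds with the inner product in place of the matrix product. If
$S$ is the left endpoint of $I$, then
\begin{equation}\label{prod2}
N_m(aV;I)\le C\,N_p(a;I)\big(\|V_S\|_{L^q}+H_q(V;I)\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $h_k=2^{-k}(t-s)$ and $t_k=t-h_k$. By bounded convergence and the tower
property,
\[
E_s[a_t(V_t-V_s)]=\sum_{k\ge1}E_s\big[(E_{t_k}a_t)(V_{t_k}-V_{t_{k-1}})\big].
\]
Since $t-t_k=t_k-t_{k-1}=h_k$, H\"older's inequality bounds the $L^m$-norm of
the $k$-th term by $N_p(a;I)H_q(V;I)h_k^{1/2-\gamma}$. Summing gives
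\eqref{prod1}. For \eqref{prod2}, add the term $(E_sa_t)V_s$ and use
$\|V_s\|_{L^q}\le\|V_S\|_{L^q}+T^{1/2}H_q(V;I)$.
\end{proof}

\begin{lemma}\label{integral}
Let $2\le p<\infty$ and let $I$ have length $\ell$. If
$Z_t-Z_s=\int_s^tg_r\,dr$ on $I$, then
\[
H_p(Z;I)\le C\,\ell^{1/2-\gamma}N_p(g;I).
\]
\end{lemma}

\begin{proof}
The number $H=H_p(Z;I)$ is finite because $g$ is bounded. Fix $s<t$ in $I$,
and put $V_r=|Z_r-Z_s|^{p-2}(Z_r-Z_s)$ for $r\in[s,t]$. We have
\[
\big||u|^{p-2}u-|v|^{p-2}v\big|\le(p-1)(|u|+|v|)^{p-2}|u-v|
\]
and $\|Z_r-Z_s\|_{L^p}\le H(t-s)^{1/2}$. With $q=p/(p-1)$, H\"older's
inequality therefore gives
\[
H_q(V;[s,t])\le CH^{p-1}(t-s)^{p/2-1}.
\]
Since $V_s=0$, the chain rule and \eqref{prod1} with $m=1$ yield
\[
E|Z_t-Z_s|^p=p\int_s^tE\langle g_r,V_r-V_s\rangle\,dr
\le C\,\ell^{1/2-\gamma}N_p(g;I)\,H^{p-1}(t-s)^{p/2}.
\]
Dividing by $(t-s)^{p/2}$ and taking the supremum, we get
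$H^p\le C\ell^{1/2-\gamma}N_p(g;I)H^{p-1}$.
\end{proof}

\begin{proposition}\label{linear}
Let $Z_t=Z_0+\int_0^t(a_rZ_r+f_r)\,dr$ on $[0,T]$, where $N_\infty(a)\le K$.
For $2\le p<\infty$ there is $C=C(K,p,\gamma,T)$ such that
\[
\sup_{t\le T}\|Z_t\|_{L^p}+H_p(Z)\le C\big(\|Z_0\|_{L^p}+N_p(f)\big).
\]
\end{proposition}

\begin{proof}
Divide $[0,T]$ into $n$ intervals $I_j=[j\ell,(j+1)\ell]$, $\ell=T/n$. By
Lemma \ref{integral} and \eqref{prod2},
\[
H_p(Z;I_j)\le C_0\,\ell^{1/2-\gamma}
\big(K\|Z_{j\ell}\|_{L^p}+KH_p(Z;I_j)+N_p(f)\big),
\]
with $C_0=C_0(p,\gamma,T)$. Choose $n$ so that $C_0K\ell^{1/2-\gamma}\le1/2$.
The left-hand side is finite, so
$H_p(Z;I_j)\le C(\|Z_{j\ell}\|_{L^p}+N_p(f))$. For $t\in I_j$ we have
$\|Z_t\|_{L^p}\le\|Z_{j\ell}\|_{L^p}+\ell^{1/2}H_p(Z;I_j)$. Induction on $j$
and the inequality $H_p(Z)\le\sum_jH_p(Z;I_j)$ finish the proof.
\end{proof}

We now apply this proposition twice to the Jacobian.

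\begin{theorem}\label{jac}
Let $b\in C_b^\infty$ and $2\le p<\infty$. Let $G_t^x$ denote either $J_t^x$
or $(J_t^x)^{-1}$. For $s,t\in[0,T]$ and $x,y\in\R^d$,
\[
\|G_t^x\|_{L^p}\le C,\qquad
\|G_t^x-G_s^y\|_{L^p}\le C\big(|t-s|^{1/2}+|x-y|^\delta\big).
\]
\end{theorem}

\begin{proof}
{\it I Part (one starting point).} Lemma \ref{cond} gives
$N_\infty(a^x)\le C$. By \eqref{var} and Proposition \ref{linear}, for every
$p\ge2$,
\begin{equation}\label{one}
\sup_{t\le T}\|J_t^x\|_{L^p}+H_p(J^x)\le C .
\end{equation}
Integrating along the segment from $y$ to $x$, we deduce
$\|X_t^x-X_t^y\|_{L^p}\le C|x-y|$.

\smallskip\noindent
{\it II Part (two starting points).} By \eqref{one} it suffices to treat $s=t$
and $0<|x-y|\le1$. Put $\eps=|x-y|^{1/3}$ and split $b=(b-b_\eps)+b_\eps$. An
increment of $b-b_\eps$ over a distance $r$ is at most
$2[b]_\beta\min(r,\eps)^\beta$, so
$[b-b_\eps]_\theta\le C\eps^{\beta-\theta}$. Also
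$\|D^2b_\eps\|_0\le C\eps^{-2}$. We apply Lemma \ref{cond} with $f=b-b_\eps$
to each of $X^x$ and $X^y$, and the mean value theorem to $Db_\eps$. This
gives
\[
N_{2p}(a^x-a^y)\le C\eps^{\beta-\theta}
+C\eps^{-2}\sup_{t\le T}\|X_t^x-X_t^y\|_{L^{2p}}\le C|x-y|^\delta .
\]
By \eqref{prod2} and \eqref{one}, it follows that
$N_p((a^x-a^y)J^y)\le C|x-y|^\delta$. The difference $Z=J^x-J^y$ solves
\[
\dot Z=a^xZ+(a^x-a^y)J^y,\qquad Z_0=0,
\]
so Proposition \ref{linear} gives $\|J_t^x-J_t^y\|_{L^p}\le C|x-y|^\delta$.

The bounds on $N_\infty(a^x)$ and $N_{2p}(a^x-a^y)$ are unchanged when $a$ is
replaced by $-a^*$. Hence the same argument applies to $(J^{-1})^*$.
\end{proof}

\section{The main result}

We return to $b\in C_b^\beta$. To compare \eqref{SDE} with a smooth equation
we use the classical Alekseev--Gr\"obner variation of constants, with $\omega$
fixed.

\begin{lemma}\label{compare}
Let $\tilde b\in C_b^\infty$ with $\|\tilde b\|_0\le\|b\|_0$, and let
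$\phi_t(y)$ be the solution with drift $\tilde b$ starting at $y$. Suppose
that $|D\phi_t(y)|$ and $|(D\phi_t(y))^{-1}|$ are at most $\Lambda$ whenever
$t\le T$ and $|y-x|\le2T\|b\|_0$. Then every path $\xi$ which solves
\eqref{SDE} on $[0,T]$, with drift $b$ and starting point $x$, satisfies
\[
\sup_{t\le T}|\xi_t-\phi_t(x)|\le T\Lambda^2\|b-\tilde b\|_0 .
\]
\end{lemma}

\begin{proof}
Put $y_t=\phi_t^{-1}(\xi_t)$ and
$v(t,y)=\phi_t(y)-L_t=y+\int_0^t\tilde b(\phi_s(y))\,ds$. Then
\begin{equation}\label{AG}
v(t,y_t)=x+\int_0^tb(\xi_s)\,ds .
\end{equation}
Hence $y_0=x$ and $|y_t-x|\le2T\|b\|_0$. The maps $v(\cdot,y)$ and
$v(t,\cdot)^{-1}$ are Lipschitz, uniformly in $y$ and in $t\le T$, so
$t\mapsto y_t$ is Lipschitz. Since $D_yv$ is jointly continuous, $v$ is
differentiable at $(t,y)$ whenever $L$ is continuous at $t$. Differentiating
\eqref{AG}, we find
\[
\tilde b(\xi_t)+D\phi_t(y_t)\,\dot y_t=b(\xi_t)\qquad\text{for a.e. }t .
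\]
Thus $|y_t-x|\le T\Lambda\|b-\tilde b\|_0$. Finally
$|\xi_t-\phi_t(x)|=|\phi_t(y_t)-\phi_t(x)|\le\Lambda|y_t-x|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\phi^n_t$ be the flow with drift $b^n=b*\rho_{2^{-n}}$. We have
$\|b^n\|_0\le\|b\|_0$, $[b^n]_\beta\le[b]_\beta$ and
$\|b-b^n\|_0\le2^{-n\beta}[b]_\beta$. For $z\in\R^d$ and an integer $R\ge1$,
let $\Lambda_n(z,R)$ be the $C^{\delta/2}$-norm of
\[
(t,x)\mapsto\big(D\phi_t^n(x),\,(D\phi_t^n(x))^{-1}\big)
\qquad\text{on }[0,R]\times(z+[-R,R]^d).
\]
Theorem \ref{jac} and Kolmogorov's criterion show that
\begin{equation}\label{unif}
\sup_{n,z}E\big[\Lambda_n(z,R)^p\big]<\infty
\end{equation}
for large $p$, hence for all $p\ge1$. By monotone convergence and Fatou's
lemma, there is an event $\Omega_0$ of probability one on which, for every
$R$,
\begin{equation}\label{good}
\sum_n2^{-n\beta}\Lambda_n(0,R)^2<\infty,\qquad
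\liminf_{n\to\infty}\Lambda_n(0,R)<\infty .
\end{equation}

\noindent{\it Existence and uniqueness.} Fix $\omega\in\Omega_0$ and
$x\in\R^d$. The paths $t\mapsto\phi_t^n(x)-L_t$ start at $x$ and have
Lipschitz constant at most $\|b\|_0$. By the Ascoli--Arzel\`a theorem a
subsequence converges locally uniformly. Since $b^n\to b$ uniformly, adding
$L$ to the limit gives a solution of \eqref{SDE}. On the other hand, let $\xi$
be any solution on $[0,T]$ and take $R\ge T+|x|+2T\|b\|_0$. By Lemma
\ref{compare} and \eqref{good},
\[
\sup_{t\le T}|\xi_t-\phi^n_t(x)|
\le T[b]_\beta\,2^{-n\beta}\Lambda_n(0,R)^2\longrightarrow0 .
\]
So on $\Omega_0$, for every $x$, there is exactly one solution path, namely
$X^x_t=\lim_n\phi^n_t(x)$. This proves pathwise uniqueness. Put $X^x=x+L$
outside $\Omega_0$. The process $X^x$ is adapted to the completed filtration
of $L$, because each $\phi^n(x)$ is.

\smallskip\noindent{\it Assertion (i).} Take $R\ge t$. Integration along the
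segment from $y$ to $x$ and Jensen's inequality give
\[
E\Big[\sup_{s\le t}|\phi^n_s(x)-\phi_s^n(y)|^p\Big]
\le|x-y|^p\,\sup_zE\big[\Lambda_n(z,R)^p\big].
\]
Now use \eqref{unif} and Fatou's lemma.

\smallskip\noindent{\it Assertions (ii) and (iii).} Fix $\omega\in\Omega_0$,
$t\ge0$ and $R\ge t$. By \eqref{good} and the Ascoli--Arzel\`a theorem,
$D\phi_t^n$ and $(D\phi_t^n)^{-1}$ converge uniformly on $[-R,R]^d$ along a
subsequence, which may depend on $\omega$. The two limits are inverse
matrices. Since $\phi_t^n(x)\to X_t^x$ for every $x$, the map $x\mapsto X^x_t$
is $C^1$ with invertible derivative on $(-R,R)^d$. As $R$ is arbitrary, this
holds on $\R^d$, which proves (iii). Moreover $|X_t^x-x|\le t\|b\|_0+|L_t|$
for all $x$. By Hadamard's theorem $x\mapsto X^x_t$ is a $C^1$-diffeomorphism
onto $\R^d$, which proves (ii).
\end{proof}

\begin{remark}
The assumption $\alpha\ge1$ served only to obtain \eqref{euler}. A different
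choice of $Y_h$ gives Lemma \ref{cond}, and hence all of Theorem \ref{main},
for every $\alpha\in(0,2)$. (Pathwise uniqueness for $\alpha<1$ was proved in
\cite{CSZ} and \cite{CZZ}.)

By the Markov property we may take $s=0$ and $E_s=E$. For $r\le t$, let
$S^h_r$ be the compensated sum of the jumps of $L$ of size at most
$h^{1/\alpha}$ which occur in $(t-h,r]$. Then $E|S^h_r|^2\le Ch^{2/\alpha}$.
Let $\tilde X^h$ solve \eqref{SDE} with noise $L-S^h$, and put
$Y_h=\tilde X_t^h+S_t^h$. The variable $S_t^h$ has the law of $h^{1/\alpha}U$.
Both $Y_h-S^h_t$ and $Y_{2h}-S^h_t$ are functions of the remaining jumps,
which are independent of $S^h_t$. So $S^h_t$ can play the part of
$L_t-L_{t-h}$, the proof of Lemma \ref{smooth} being valid with $W=0$.

To check the bound in \eqref{euler}, let
$m=h^{-1/\alpha}\sup_{r\le t}E|X_r-\tilde X^h_r-S_r^h|$, which is finite as
$b$ is bounded. Since $X=\tilde X^h$ on $[0,t-h]$, Jensen's inequality gives
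$m\le[b]_\theta h^{1-\gamma}(m+C)^\theta$. As $\theta<1$, this forces
$m\le C$, and then $m\le Ch^{1-\gamma}$. Therefore
$E|X_t-Y_h|\le Ch^{1+\theta/\alpha}$.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{BFGM} L. Beck, F. Flandoli, M. Gubinelli and M. Maurelli, Stochastic
ODEs and stochastic linear PDEs with critical drift: regularity, duality and
uniqueness, arXiv:1401.1530.

\bibitem{Bu} O. Butkovsky, Lectures on stochastic sewing with applications,
arXiv:2510.12165.

\bibitem{BDG} O. Butkovsky, K. Dareiotis and M. Gerencs\'er, Strong rate of
convergence of the Euler scheme for SDEs with irregular drift driven by L\'evy
noise, arXiv:2204.12926.

\bibitem{CG} R. Catellier and M. Gubinelli, Averaging along irregular curves
and regularisation of ODEs, Stochastic Process. Appl. 126 (2016), 2323--2366.

\bibitem{CSZ} Z.-Q. Chen, R. Song and X. Zhang, Stochastic flows for L\'evy
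processes with H\"older drifts, Rev. Mat. Iberoam. 34 (2018), 1755--1788.

\bibitem{CZZ} Z.-Q. Chen, X. Zhang and G. Zhao, Well-posedness of
supercritical SDE driven by L\'evy processes with irregular drifts,
arXiv:1709.04632.

\bibitem{Da} A. M. Davie, Uniqueness of solutions of stochastic differential
equations, Int. Math. Res. Not. (2007), Art. ID rnm124.

\bibitem{DF} A. Debussche and N. Fournier, Existence of densities for
stable-like driven SDE's with H\"older continuous coefficients, J. Funct.
Anal. 264 (2013), 1757--1778.

\bibitem{DD} J. Dedecker and P. Doukhan, A new covariance inequality and
applications, Stochastic Process. Appl. 106 (2003), 63--80.

\bibitem{FGP} F. Flandoli, M. Gubinelli and E. Priola, Well-posedness of the
transport equation by stochastic perturbation, Invent. Math. 180 (2010),
1--53.

\bibitem{FP} N. Fournier and J. Printems, Absolute continuity for some
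one-dimensional processes, Bernoulli 16 (2010), 343--360.

\bibitem{GG} L. Galeati and M. Gerencs\'er, Solution theory of fractional SDEs
in complete subcritical regimes, arXiv:2207.03475.

\bibitem{Ge} M. Gerencs\'er, Regularisation by regular noise,
arXiv:2009.08418.

\bibitem{Go} W. B. Gordon, On the diffeomorphisms of Euclidean space, Amer.
Math. Monthly 79 (1972), 755--759.

\bibitem{Le} K. L\^e, A stochastic sewing lemma and applications, Electron. J.
Probab. 25 (2020), paper no. 38.

\bibitem{Pr} E. Priola, Pathwise uniqueness for singular SDEs driven by stable
processes, Osaka J. Math. 49 (2012), 421--447; arXiv:1005.4237.

\bibitem{Pr15} E. Priola, Stochastic flow for SDEs with jumps and irregular
drift term, arXiv:1405.2575.

\bibitem{Pr18} E. Priola, Davie's type uniqueness for a class of SDEs with
jumps, Ann. Inst. Henri Poincar\'e Probab. Stat. 54 (2018), 694--725.

\bibitem{RY} D. Revuz and M. Yor, Continuous Martingales and Brownian Motion,
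3rd ed., Springer, 1999.

\bibitem{Rio} E. Rio, Moment inequalities for sums of dependent random
variables under projective conditions, J. Theoret. Probab. 22 (2009),
146--163.

\bibitem{Sato} K. Sato, L\'evy Processes and Infinitely Divisible
Distributions, Cambridge University Press, 1999.

\bibitem{Sh} A. V. Shaposhnikov, Some remarks on Davie's uniqueness theorem,
arXiv:1401.5455; correction, arXiv:1703.06598.

\bibitem{Sz} P. Sztonyk, Regularity of harmonic functions for anisotropic
fractional Laplacians, Math. Nachr. 283 (2010), 289--311.

\bibitem{TTW} H. Tanaka, M. Tsuchiya and S. Watanabe, Perturbation of
drift-type for L\'evy processes, J. Math. Kyoto Univ. 14 (1974), 73--92.

\bibitem{Ver} A. Yu. Veretennikov, Strong solutions and explicit formulas for
solutions of stochastic integral equations, Mat. Sb. 111 (1980), 434--452.

\bibitem{Zv} A. K. Zvonkin, A transformation of the phase space of a diffusion
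process that will remove the drift, Mat. Sb. 93 (1974), 129--149.

\end{thebibliography}

\end{document}
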